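\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}

\title[Kimura's and Wright's formulas beyond diffusion]{Kimura's and Wright's formulas beyond diffusion: exact solution of the Bolthausen--Sznitman model with frequency-dependent selection}
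\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the two-type $\Lambda$-Wright--Fisher process with uniform $\Lambda$, the forward model of the Bolthausen--Sznitman coalescent, under frequency-dependent selection and mutation. For every selection polynomial of degree $n\geq1$, we express the fixation probability, the stationary distribution and the resolvent through ratios of determinants of size $n+1$ whose entries are explicit contour integrals. For an arbitrary Lipschitz selection function, we obtain the resolvent at rate one in closed form, in terms of a scale density and a speed density. This gives direct analogues of the formulas of Kimura and Wright, for all such selection functions, when $\Lambda$ is the uniform measure plus a unit atom at $1$. The results come from a duality in which neutral reproduction acts as a complex selection coefficient.
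\end{abstract}

\maketitle

\section{Introduction}

Much of classical population genetics rests on two formulas for the Wright--Fisher diffusion with drift $b$. Put
\[
\varphi_0(y)\coloneqq\exp\Big(-2\int_{1/2}^y\frac{b(u)}{u(1-u)}\,\dd u\Big).
\]
Kimura's formula \cite{Kimura} says that, without mutation, the fixation probability from frequency $x$ is proportional to $\int_0^x\varphi_0$. Wright's formula \cite{Wright} says that, with mutation in both directions, the stationary density is proportional to $1/(y(1-y)\varphi_0(y))$. Both hold for every form of selection, including dominance, balancing selection and evolutionary games.

When single individuals can have very large families, the diffusion is replaced by a $\Lambda$-Wright--Fisher process. Its generator is non-local, and both formulas are lost. The qualitative theory has been rebuilt with moment, Siegmund and Bernstein dualities \cite{Foucart,Griffiths,GS,CHS,CHV1,CHV2}. In particular, Cordero, Hummel and V\'echambre \cite{CHV2} treat all polynomial selection functions. They represent the fixation probability through the invariant law of a Markov chain on vectors of unbounded length, and they show that the stationary moments satisfy an infinite linear system. Neither the invariant law nor the solution of the system is known. As far as we know, no closed formula has been available for any Beta$(2-\alpha,\alpha)$ model, $0<\alpha<2$, once selection depends on the frequency, even linearly.

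We obtain such formulas for the uniform measure $\Lambda$, the case $\alpha=1$. Its genealogy is the Bolthausen--Sznitman coalescent, which takes the place of Kingman's coalescent in rapidly adapting populations \cite{BBS,NH,Schweinsberg}.

The paper makes three contributions. The first is a duality with respect to the logistic function. It turns the forward equation into a first-order differential equation in a strip of the complex plane, up to a term of finite rank.

The second is the solution of this equation for every selection polynomial and all mutation rates. It gives the fixation probability, the stationary distribution and the Laplace transform in time of the transition law. For selection with dominance, the fixation probability is a ratio of two integrals, as in Kimura's formula.

The third concerns arbitrary Lipschitz selection functions. We compute the law of the process at an independent exponential time of rate one. The answer has the form of the Green function of a diffusion, with a scale density and a speed density. For the model in which oversized families are capped at the population size, these two densities give the fixation probability and the stationary distribution directly.

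Section~\ref{sec:main} contains the model, the results and a comparison with the literature. Section~\ref{sec:geo} interprets the dual equation and defines the contours. Section~\ref{sec:dual} proves the duality and the properties of the contour integrals, and Section~\ref{sec:proofs} proves the remaining results.

\subsection{Notation}
We write $[n]\coloneqq\{1,\dots,n\}$ and $[n]_0\coloneqq[n]\cup\{0\}$. Lebesgue measure on $[0,1]$ is $\Leb$, and $\Pc_n$ is the space of complex polynomials of degree at most $n$. The function $\arccot$ takes values in $(0,\pi)$. Determinants are written by listing their columns. We use two complex coordinates,
\[
w\in\Sb\coloneqq\{w\in\Cb:|\Im w|<\pi\}\qquad\text{and}\qquad z=z(w)\coloneqq\frac1{1-e^{w}}.
\]
The map $w\mapsto z$ is conformal from $\Sb\setminus\{0\}$ onto $\Cb\setminus[0,1]$ and has a simple pole at $0$. For $y\in(0,1)$, the boundary point $z=y+i0$ corresponds to $w=\log\frac{1-y}{y}+i\pi$. The real limits $w\to+\infty$ and $w\to-\infty$ correspond to $z\uparrow0$ and $z\downarrow1$.

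\section{Model and main results}\label{sec:main}

Consider an infinite population with types $a$ and $A$. The frequency $X_t$ of type $a$ solves
\begin{equation}\label{eq:sde}
\dd X_t=b(X_t)\,\dd t+\int_{(0,1]\times[0,1]}r\big(\mathbf 1_{\{u\le X_{t-}\}}-X_{t-}\big)\,\tilde N(\dd t,\dd r,\dd u),
\end{equation}
with drift
\[
b(x)\coloneqq x(1-x)\sigma(x)+\theta_a(1-x)-\theta_Ax.
\]
The ingredients are:

\noindent(a) \emph{neutral reproduction}, given by a compensated Poisson measure $\tilde N$ with intensity $\dd t\times r^{-2}\Lambda(\dd r)\times\dd u$, where $\Lambda=\Leb$ unless stated otherwise;

\noindent(b) \emph{frequency-dependent selection}, given by a Lipschitz function $\sigma:[0,1]\to\R$;

\noindent(c) \emph{mutation} to $a$ and to $A$, at rates $\theta_a,\theta_A\ge0$.

Equation \eqref{eq:sde} has a pathwise unique strong solution in $[0,1]$; see \cite{LiPu} and its application in \cite[Lemma 3.2]{CHS}. We write $\P_x$ and $\E_x$ when $X_0=x$. Two regimes will be singled out:
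\begin{align}
&\theta_a=\theta_A=0 &&\textit{(no mutation)},\label{eq:nomut}\\
&\theta_a>0\text{ and }\theta_A>0 &&\textit{(bidirectional mutation)}.\label{eq:bimut}
\end{align}
Under \eqref{eq:nomut}, $X_t$ converges almost surely to a limit $X_\infty\in\{0,1\}$, and we put $h(x)\coloneqq\P_x(X_\infty=1)$. Under \eqref{eq:bimut}, $X$ has a unique stationary distribution $\Lc$. For polynomial $\sigma$ these facts are contained in \cite{CHS,CHV2}; short proofs are included in Section~\ref{sec:proofs}. Our aim is to compute $h$, $\Lc$ and the law of $X_t$.

\subsection{Statement of main results}
The duality function is the logistic function
\begin{equation}\label{eq:H}
H(x,w)\coloneqq\frac{xe^w}{1-x+xe^w}=\frac{x(z-1)}{z-x}=1-z+\frac{z(z-1)}{z-x},\qquad x\in[0,1],\ w\in\Sb.
\end{equation}
For a random variable $Y\in[0,1]$, the transform $\Phi(w)\coloneqq\E[H(Y,w)]$ is holomorphic in $\Sb$. It determines the law of $Y$, because
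\begin{equation}\label{eq:stieltjes}
\E\Big[\frac1{z-Y}\Big]=\frac{\Phi(w)+z-1}{z(z-1)}.
\end{equation}
By Stieltjes inversion, on any open interval in $(0,1)$ over which $\Phi$ has continuous boundary values, $Y$ has the density
\begin{equation}\label{eq:inv}
y\mapsto\frac{\Im\Phi\big(\log\frac{1-y}{y}+i\pi\big)}{\pi y(1-y)}.
\end{equation}
Moreover, $\E[Y]=\Phi(0)$, $\P(Y>0)=\Phi(+\infty)$ and $\P(Y=1)=\Phi(-\infty)$.

Up to and including Theorem~\ref{thm:res}, \emph{$\sigma$ is a polynomial of degree $n\ge1$}. Define
\begin{equation}\label{eq:F}
F(w)\coloneqq\sigma(z(w))+\theta_a(1-e^w)+\theta_A(e^{-w}-1)-w.
\end{equation}
Put $\chi_k(w)\coloneqq\frac{\dd}{\dd w}z(w)^k=kz^k(z-1)$, and define polynomials $p_0,\dots,p_n$ by
\begin{equation}\label{eq:pk}
x(z-1)\,\frac{\sigma(z)-\sigma(x)}{z-x}=\sum_{k=0}^np_k(x)z^k.
\end{equation}

\begin{theo}[Logistic duality]\label{thm:dual}
For $x\in[0,1]$, the function $\Phi_t(w)\coloneqq\E_x[H(X_t,w)]$ satisfies
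\begin{equation}\label{eq:dual}
\partial_t\Phi_t=\partial_w(F\Phi_t)+\Phi_t+\theta_ae^w-\sum_{k=1}^n\E_x[p_k(X_t)]\,\chi_k,\qquad w\in\Sb\setminus\{0\}.
\end{equation}
Each $\E_x[p_k(X_t)]$ is a fixed linear combination of $\Phi_t(0),\dots,\Phi_t^{(n-1)}(0)$.
\end{theo}

The function $F$ has exactly $n+1$ zeros in $\Sb$, counted with multiplicity (Lemma~\ref{lem:zeros}). Fix $\lambda\in[0,\infty)\setminus\{1\}$ and a \emph{base point} $w\in\Sb\setminus\{0\}$ with $F(w)\ne0$, and consider the multivalued function
\begin{equation}\label{eq:E}
E(v)\coloneqq\exp\Big((1-\lambda)\int_w^v\frac{\dd u}{F(u)}\Big).
\end{equation}
Definition~\ref{def:contours} attaches to the zeros $n+1$ contours $\gamma_0,\dots,\gamma_n$ and a vector $\kappa=(\kappa_j)_{j\in[n]_0}$. In the simplest case, $\gamma_j$ is an arc from $w$ to the $j$th zero and $\kappa_j=1$. For a function $g$, define the column vector $I[g]$ by
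\[
I_j[g]\coloneqq\int_{\gamma_j}E(v)g(v)\,\dd v,\qquad j\in[n]_0.
\]

\begin{theo}[Fixation probability]\label{thm:fix}
Assume \eqref{eq:nomut}. Take $\lambda=0$ and any base point. Then, for all $x\in[0,1]$,
\begin{equation}\label{eq:fix}
h(x)=\frac{\det\big(I[H(x,\cdot)],\,\kappa,\,I[\chi_1],\dots,I[\chi_{n-1}]\big)}{\det\big(I[1],\,\kappa,\,I[\chi_1],\dots,I[\chi_{n-1}]\big)},
\end{equation}
and the denominator is not zero.
\end{theo}

Diploid selection with dominance is the case $n=1$. We spell out two instances. The first includes heterozygote advantage and recessive deleterious alleles. The second is selection against heterozygotes.

\begin{cor}[Dominance]\label{cor:dom}
Assume \eqref{eq:nomut}.
\begin{enumerate}
\item Let $\sigma(x)=\alpha-\beta x$ with $\alpha\in\R$ and $\beta>0$. Then $F(v)=\alpha-v+\beta/(e^v-1)$ has two real zeros $w_-<0<w_+$, and
\begin{equation}\label{eq:dom}
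h(x)=\frac{\displaystyle\int_{w_-}^{w_+}\frac{xe^v}{1-x+xe^v}\,\exp\Big(\int_0^v\frac{\dd u}{F(u)}\Big)\dd v}{\displaystyle\int_{w_-}^{w_+}\exp\Big(\int_0^v\frac{\dd u}{F(u)}\Big)\dd v}.
\end{equation}
\item Let $\sigma(x)=s(x-\frac12)$ with $s>0$. Let $y_*$ be the zero in $(0,\pi)$ of $f(y)\coloneqq\frac s2\cot\frac y2-y$, and put $\varrho(y)\coloneqq\exp\int_0^y\dd u/f(u)$. Then
\[
h(x)=\frac{\int_0^{y_*}\Re H(x,iy)\,\varrho(y)\,\dd y}{\int_0^{y_*}\varrho(y)\,\dd y},\qquad\text{and}\qquad h'(0)\sim\frac2s\quad\text{as }s\to\infty.
\]
\end{enumerate}
\end{cor}

For a constant selection coefficient $v$ the fixation probability is $H(x,v)$. So in case (1), frequency dependence affects fixation exactly as a random constant coefficient with an explicit density would. In case (2), Kimura's formula gives $h'(0)\sim\sqrt{s/\pi}\,e^{-s/4}$ for the diffusion, and large families reduce this exponential barrier to a factor $2/s$.

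\begin{theo}[Stationary distribution]\label{thm:stat}
Assume \eqref{eq:bimut} and take $\lambda=0$. For every base point $w$,
\begin{equation}\label{eq:stat}
\Phi(w)\coloneqq\int H(y,w)\,\Lc(\dd y)=\frac{\theta_a}{F(w)}\,\frac{\det\big(I[\exp],\,I[\chi_1],\dots,I[\chi_n]\big)}{\det\big(\kappa,\,I[\chi_1],\dots,I[\chi_n]\big)},
\end{equation}
and the denominator is not zero. The function $\Phi$ continues analytically across the line $\Im w=\pi$, and $\Lc$ has the density \eqref{eq:inv}.
\end{theo}

\begin{theo}[Transition law]\label{thm:res}
Let $\theta_a,\theta_A\ge0$ and $\lambda\in(0,\infty)\setminus\{1\}$. For every $x\in[0,1]$ and every base point $w$,
\begin{equation}\label{eq:res}
\int_0^\infty\!\lambda e^{-\lambda t}\,\E_x[H(X_t,w)]\,\dd t=\frac{\det\big(I[\lambda H(x,\cdot)+\theta_a\exp],\,I[\chi_1],\dots,I[\chi_n]\big)}{F(w)\,\det\big(\kappa,\,I[\chi_1],\dots,I[\chi_n]\big)},
\end{equation}
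and the denominator is not zero.
\end{theo}

At the remaining value $\lambda=1$ no determinants are needed, and \emph{$\sigma$ may be any Lipschitz function}. For $y\in(0,1)$ put
\[
B(y)\coloneqq b(y)+y(1-y)\log\frac y{1-y},\qquad \xi(y)\coloneqq\frac1\pi\arccot\frac{B(y)}{\pi y(1-y)}\in(0,1).
\]
Define the \emph{scale density} $\varphi$ and the \emph{speed density} $\psi$ by
\begin{align}
\varphi(y)&\coloneqq\frac{\sin\pi\xi(y)}{\pi y}\exp\Big(\mathrm{p.v.}\!\int_0^1\frac{\xi(u)}{y-u}\,\dd u\Big),\label{eq:scale}\\
\psi(y)&\coloneqq\frac1{\varphi(y)\big(B(y)^2+\pi^2y^2(1-y)^2\big)}.\label{eq:speed}
\end{align}
The \emph{scale measure} is $m(\dd y)\coloneqq m_0\delta_0(\dd y)+\varphi(y)\,\dd y+m_1\delta_1(\dd y)$, where
\begin{equation}\label{eq:atoms}
m_0\coloneqq\exp\Big(-\int_0^1\frac{\xi(u)}u\,\dd u\Big),\qquad m_1\coloneqq\exp\Big(-\int_0^1\frac{1-\xi(u)}{1-u}\,\dd u\Big).
\end{equation}
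It is a probability measure, with $m_0=m_1=0$ under \eqref{eq:nomut} and $m_0,m_1>0$ under \eqref{eq:bimut} (Lemma~\ref{lem:m}). For $x\in[0,1]$ put $J_x\coloneqq[0,x]\setminus\{1\}$.

\begin{theo}[Arbitrary selection]\label{thm:green}
Let $\sigma$ be Lipschitz and $\theta_a,\theta_A\ge0$. Let $\tau$ be exponential with rate one and independent of $X$. For $x\in[0,1]$ and $w\in\Sb\setminus\{0\}$,
\begin{equation}\label{eq:green}
\E_x[H(X_\tau,w)]=\int_{J_x}\frac{m(\dd u)}{z-u}\bigg/\int_{[0,1]}\frac{m(\dd u)}{z-u},\qquad\text{and}\qquad \E_x[X_\tau]=m(J_x).
\end{equation}
If $x\in(0,1)$, or if \eqref{eq:bimut} holds, then $X_\tau$ has under $\P_x$ the density
\begin{equation}\label{eq:kernel}
k(x,y)=y(1-y)\,\psi(y)\times
\begin{cases}
\displaystyle\int_{J_x}\frac{m(\dd u)}{y-u},& y>x,\\[3mm]
\displaystyle\int_{[0,1]\setminus J_x}\frac{m(\dd u)}{u-y},& y<x.
\end{cases}
\end{equation}
\end{theo}

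Suppose that families of relative size greater than $r$ arise at rate $1/r$, for all $r>0$. Discarding those that exceed the population size gives $\Lambda=\Leb$. Capping them at the population size gives $\Lambda=\Leb+\delta_1$. For the second model the classical formulas return in full.

\begin{cor}[Kimura's and Wright's formulas]\label{cor:KW}
Let $\sigma$ be Lipschitz, and let $X^*$ solve \eqref{eq:sde} with $\Lambda=\Leb+\delta_1$.
\begin{enumerate}
\item Under \eqref{eq:nomut}, the fixation probability of $X^*$ from $x$ is $\int_0^x\varphi(y)\,\dd y$.
\item Under \eqref{eq:bimut}, $X^*$ has a unique stationary distribution, with density $\frac{m_0m_1}{m_0+m_1}\,\psi$.
\end{enumerate}
\end{cor}

\begin{remark}[On the scope of the results]
There is no restriction on the strength of selection and no genericity assumption. The method does depend on the uniform density of $\Lambda$, and it does not cover the coordinated selection and coordinated mutation of \cite{CHV2}. For $\Lambda=\Leb$ and non-polynomial $\sigma$ we have no closed formula for $h$ or $\Lc$. In that case they are limits of iterates of the explicit kernel \eqref{eq:kernel}, which is the transition kernel of $X$ observed at the points of a Poisson process of rate one.
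\end{remark}

\subsection{Discussion of related results}

\subsubsection{Earlier results without mutation}
For constant $\sigma$ and general $\Lambda$, Griffiths \cite{Griffiths} gives a computational solution for the fixation probability. For $\Lambda=\Leb$ and constant $\sigma>0$, Cordero and M\"ohle \cite{CM} show that the line-counting process has a geometric stationary law. By moment duality this amounts to $h(x)=H(x,\sigma)$. Hallatschek \cite{Hallatschek} analyzes the same model on the logit scale and identifies the selection-like bias that appears as the logarithmic term in $B$.

For frequency-dependent selection, \cite{GS,CHS,CHV1,CHV2} decide when fixation occurs and represent $h$ through dual processes. Theorem~\ref{thm:fix} evaluates the representation of \cite[Thm.~2.4]{CHV2} in the Bolthausen--Sznitman model. Formulas for general drifts are known for the diffusion and for the star-shaped model $\Lambda=\delta_1$, which is deterministic between total replacements \cite{GM}.

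\subsubsection{Earlier results with mutation}
The closest result is \cite[Sec.~8]{CM}, which computes the generating function of the stationary moments for $\Lambda=\Leb$ and constant $\sigma$. This is the case $n=0$, in which the sum in \eqref{eq:dual} is absent. For polynomial selection, the moments satisfy the recursions of \cite[Prop.~2.7]{CHV2}. Theorem~\ref{thm:stat} supplies their solution in our model, since the Taylor coefficients of $\Phi$ at $0$ determine the moments triangularly. Bernstein duality was recently extended to several types by Hummel \cite{Hummel}, who lists explicit transition functions among the open problems. Theorems~\ref{thm:res} and~\ref{thm:green} provide them, in Laplace transform, for two types and uniform $\Lambda$.

\subsubsection{Related methods}
Equations with a Cauchy kernel and rational coefficients can be reduced to first-order differential equations whose constants are fixed by contour integrals. We borrow this idea, and the distinction between arcs and loops, from work on the Benjamin--Ono equation \cite{MW,GGM}. The exponential in \eqref{eq:scale} is the one in Carleman's method for singular integral equations \cite{Musk}. We use it in the form of the Markov--Krein correspondence \cite{KN,Kerov}.

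\section{A geometric perspective on the dual equation}\label{sec:geo}

Only Definition~\ref{def:contours} of this section is used in the proofs. The rest is motivation.

\subsection{The case of dominance}
On the function $H(\cdot,w)$, neutral reproduction acts exactly as constant selection with coefficient $-w$; see \eqref{eq:A0H}. For real $w$, the function $H(X_t,w)$ is therefore a martingale when $\sigma\equiv w$ and there is no mutation. If $\sigma$ varies, no single value of $w$ balances it. Moving $\sigma$ from $x$ to the pole $z$ of $H(\cdot,w)$ costs only a polynomial in $x$, and the balance condition becomes $F(w)=0$.

For $\sigma(x)=\alpha-\beta x$ with $\beta>0$ and no mutation, the right-hand side of \eqref{eq:dual} is
\[
F(w)\,\partial_w\Phi_t(w)+\frac{\beta}{4\sinh^2(w/2)}\big(\Phi_t(0)-\Phi_t(w)\big).
\]
This has the form of the generator of a moving selection coefficient, which flows away from $0$ towards $w_-$ or $w_+$ and is reset to $0$ at random times. Near $0$ it behaves like a multiple of the generator of Az\'ema's martingale \cite{Emery}. The weight in \eqref{eq:dom} solves its stationarity equation on each side of $0$.

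\subsection{The contours}
In general the zeros of $F$ are complex, and $E$ need not be integrable near them. The segment $[w_-,w_+]$ is then replaced by a system of contours.

Fix $\lambda\neq1$ and a base point $w$. Near a simple zero $\omega$, the function $E$ is $(v-\omega)^{a_\omega}$ times a non-vanishing holomorphic function, where $a_\omega\coloneqq(1-\lambda)/F'(\omega)$. Near a zero $\omega$ of multiplicity $d\ge2$, we have $\log E(v)\sim c_\omega(v-\omega)^{1-d}$ with $c_\omega\ne0$. The $d-1$ rays from $\omega$ on which $c_\omega(v-\omega)^{1-d}<0$ are called \emph{valleys}. As $v\to\omega$, $E$ decays faster than any power of $|v-\omega|$ along a valley. It grows faster than any power of $1/|v-\omega|$ along the ray midway between consecutive valleys.

\begin{defi}[Contours]\label{def:contours}
Join $w$ to each distinct zero $\omega$ of $F$ by a simple polygonal arc in $\Sb\setminus\{0\}$. The arcs meet only at $w$, and at a multiple zero the arc arrives along a valley. Choose disjoint closed discs $D_\omega\subset\Sb\setminus\{0,w\}$ centered at the zeros, so small that each meets the union of the arcs in a single radius. A zero $\omega$ of multiplicity $d$ contributes $d$ contours, as follows.
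\begin{enumerate}
\item[(a)] If $d=1$ and $\Re a_\omega>-1$, take the arc from $w$ to $\omega$, with $\kappa_j=1$.
\item[(b)] If $d=1$ and $\Re a_\omega\le-1$, take the loop that follows the arc to $\partial D_\omega$, runs once around $\partial D_\omega$ counterclockwise, and returns to $w$ along the arc. Put $\kappa_j=1-e^{2\pi ia_\omega}$.
\item[(c)] If $d\ge2$, take the arc from $w$ to $\omega$, with $\kappa_j=1$. The valleys cut $D_\omega$ into $d-1$ sectors (a slit disc if $d=2$). Take also their positively oriented boundaries, with $\kappa_j=0$.
\end{enumerate}
On arcs and loops, $E$ is continued from $E(w)=1$. On each sector, any branch of $E$ is fixed.
\end{defi}

All contours are compact subsets of $\Sb\setminus\{0\}$, and $E$ is absolutely integrable on each of them.

\section{Properties of the dual equation and proof of the duality}\label{sec:dual}

\subsection{\texorpdfstring{First properties of $X$ and $F$}{First properties of X and F}}
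For $f\in C^2([0,1])$ put $\Ac f\coloneqq\Ac_0f+bf'$, where
\[
\Ac_0f(x)\coloneqq\int_0^1\big[xf(x+r(1-x))+(1-x)f(x-rx)-f(x)\big]\frac{\dd r}{r^2}.
\]
By It\^o's formula, $f(X_t)-\int_0^t\Ac f(X_s)\,\dd s$ is a martingale. The first-order Taylor terms of the two jumps cancel. Subtracting them, and substituting $y=x+r(1-x)$ and $y=x-rx$ respectively, gives
\begin{equation}\label{eq:A0}
\Ac_0f(x)=x(1-x)\int_0^1\frac{f(y)-f(x)-(y-x)f'(x)}{(y-x)^2}\,\dd y.
\end{equation}
In particular, $\Ac$ is bounded from $C^2([0,1])$ to $C([0,1])$. For $f(x)=1/(z-x)$ with $z\notin[0,1]$, the integrand in \eqref{eq:A0} equals $(z-x)^{-2}(z-y)^{-1}$. Hence
\begin{equation}\label{eq:cauchy}
\Ac_0\Big(\frac1{z-\cdot}\Big)(x)=\frac{x(1-x)}{(z-x)^2}\int_0^1\frac{\dd y}{z-y},\qquad\int_0^1\frac{\dd y}{z-y}=\log\frac z{z-1}=-w.
\end{equation}

\begin{lemma}\label{lem:stab}
Let $X$ and $\tilde X$ solve \eqref{eq:sde} with the same noise, with drifts $b,\tilde b$ and initial values $x,\tilde x$. If $L$ is a Lipschitz constant of $b$, then
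\[
\E|X_t-\tilde X_t|\le\big(|x-\tilde x|+t\|b-\tilde b\|_\infty\big)e^{Lt}.
\]
\end{lemma}

\begin{proof}
We use the Yamada--Watanabe argument. For $\delta>0$ let
\[
f_\delta(y)\coloneqq\frac{y^2}{|y|+\delta}=|y|-\delta+\frac{\delta^2}{|y|+\delta}.
\]
This function is even and $C^2$, and $|f_\delta'|\le1$. If $|X_{t-}-\tilde X_{t-}|=y$, an event of size $r$ changes this distance to $y+r(1-y)$ with probability $y$, and to $y-ry$ otherwise. So the jumps contribute $\Ac_0f_\delta(y)$ to the drift of $f_\delta(X-\tilde X)$. By \eqref{eq:cauchy} with $z=-\delta$,
\[
\Ac_0f_\delta(y)=\frac{\delta^2y(1-y)}{(y+\delta)^2}\log(1+1/\delta)\le\frac\delta4\log(1+1/\delta).
\]
The drifts contribute at most $Ly+\|b-\tilde b\|_\infty$. Take expectations, let $\delta\to0$, and apply Gronwall's lemma.
\end{proof}

In particular, $X$ is a Feller process.

\begin{lemma}\label{lem:zeros}
If $\sigma$ is a polynomial of degree $n\ge1$, then $F$ has exactly $n+1$ zeros in $\Sb$, counted with multiplicity, and none on $\partial\Sb$.
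\end{lemma}

\begin{proof}
For $w=R+iy\neq0$ with $|y|\le\pi$,
\[
\Im F(w)=-y-(\theta_ae^R+\theta_Ae^{-R})\sin y+\Im\sigma(z).
\]
If $y=\pm\pi$, then $z$ is real and $\Im F=\mp\pi$. If $|R|\ge1$, then $z$ is bounded and $\Im z=|z|^2e^R\sin y$. As $\sigma$ has real coefficients, $|\Im\sigma(z)|\le Ce^{-|R|}|\sin y|$. Thus, for all large $|R|$, $\Im F$ has the sign of $-y$ when $y\ne0$. Also $F(R)\to\mp\infty$ as $R\to\pm\infty$.

It follows that no convex combination of $F(w)$ and $-w$ vanishes on the boundary of the rectangle $\{|\Re w|\le R,\ |\Im w|\le\pi\}$, for all large $R$. So $F$ has winding number one along this boundary. Its only pole inside is at $0$ and has order $n$. The argument principle gives $n+1$ zeros.
\end{proof}

\subsection{Proof of the logistic duality}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We have $x(1-x)\partial_xH=H(1-H)=\partial_wH$. By \eqref{eq:H} and \eqref{eq:cauchy},
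\begin{equation}\label{eq:A0H}
\Ac_0H=-w\,x(1-x)\partial_xH=-w\,\partial_wH=\partial_w(-wH)+H.
\end{equation}
By \eqref{eq:H} and \eqref{eq:pk}, $\sigma(x)H=\sigma(z)H-\sum_{k=0}^np_k(x)z^k$. Hence
\[
x(1-x)\sigma(x)\partial_xH=\partial_w\big(\sigma(z)H\big)-\sum_{k=1}^np_k(x)\chi_k.
\]
For the mutation terms, use $H/x=e^w+(1-e^w)H$ and $(1-H)/(1-x)=1+(e^{-w}-1)H$. Differentiating these identities in $w$ gives
\[
(1-x)\partial_xH=e^w+\partial_w\big((1-e^w)H\big),\qquad -x\,\partial_xH=\partial_w\big((e^{-w}-1)H\big).
\]
Adding up, we obtain for $x\in[0,1]$ and $w\in\Sb\setminus\{0\}$
\begin{equation}\label{eq:gen}
\Ac H(\cdot,w)(x)=\partial_w(FH)(x,w)+H(x,w)+\theta_ae^w-\sum_{k=1}^np_k(x)\chi_k(w).
\end{equation}
The function $H$ is continuous on $[0,1]\times\Sb$ and holomorphic in $w$, so $\partial_w$ commutes with expectations. Dynkin's formula now gives \eqref{eq:dual}.

Finally, $\partial_w^jH(x,0)=(x(1-x)\partial_x)^jx$ is a polynomial of degree $j+1$ that vanishes at $0$. Each $p_k$ has degree at most $n$ and vanishes at $0$, so it is a linear combination of these polynomials with $j<n$.
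\end{proof}

We will use the following consequence. Put $\Dc\phi\coloneqq(F\phi)'+(1-\lambda)\phi$. For $\lambda>0$, let $\Phi\coloneqq\int_0^\infty\lambda e^{-\lambda t}\Phi_t\,\dd t$. Taking the Laplace transform of \eqref{eq:dual} yields constants $c_1,\dots,c_n$ such that
\begin{equation}\label{eq:ode}
\Dc\Phi=\sum_{k=1}^nc_k\chi_k-\lambda H(x,\cdot)-\theta_a\exp\qquad\text{on }\Sb\setminus\{0\}.
\end{equation}
Integrating \eqref{eq:gen} against a stationary distribution shows that its transform $\Phi$ satisfies \eqref{eq:ode} with $\lambda=0$.

\subsection{Properties of the contour integrals}
Here $\sigma$ is a polynomial of degree $n\geq1$, $\lambda\ne1$, and $w$ is a base point. For $q\in\Cb^{n+1}$ put
\[
T_q\coloneqq\sum_{j=0}^nq_jI_j,\qquad f_q(x)\coloneqq T_q[H(x,\cdot)].
\]
The function $f_q$ is smooth on $[0,1]$, with $f_q(0)=0$ and $f_q(1)=T_q[1]$.

\begin{lemma}\label{lem:contour}
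\begin{enumerate}
\item If $\phi$ is holomorphic in $\Sb$, then $I[\Dc\phi]=-F(w)\phi(w)\,\kappa$.
\item If $\sum_jq_j\kappa_j=0$ and $T_q[\chi_k]=0$ for all $k\in[n]$, then $(\Ac-\lambda)f_q$ is the constant $\theta_aT_q[\exp]$.
\item If $f_q$ vanishes identically on $[0,1]$, then $q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:E}, $E\,\Dc\phi=(EF\phi)'$. The function $EF\phi$ tends to $0$ at the end of an arc of type (a), because $\Re a_\omega+1>0$. It also tends to $0$ along every valley. A loop of type (b) multiplies $E$ by $e^{2\pi ia_\omega}$. This gives the claim for each contour.

(2) By \eqref{eq:gen}, $(\Ac-\lambda)H=\Dc H+\theta_a\exp-\sum_kp_k\chi_k$, where $\Ac$ acts on the first variable of $H$ and $\Dc$ on the second. Since $\Ac$ is bounded on $C^2([0,1])$, it commutes with $T_q$. Now apply $T_q$ and use (1).

(3) For $\zeta\in\Sb$ outside the contours, define
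\[
C(\zeta)\coloneqq\sum_{j=0}^nq_j\int_{\gamma_j}\frac{e^v}{e^v-e^\zeta}\,E(v)\,\dd v.
\]
Let $K$ be the union of the arcs and discs of Definition~\ref{def:contours}. It is a tree with discs at its tips, so $\Sb\setminus K$ is connected. The function $C$ is holomorphic there and extends holomorphically across the line $\Im\zeta=\pi$. For $x\in(0,1)$ we have $C(\log\frac{1-x}x+i\pi)=f_q(x)=0$. Hence $C=0$ on $\Sb\setminus K$.

On $\Sb\times\Sb$ the kernel differs from $1/(v-\zeta)$ by a holomorphic function. By Plemelj's formula, the jump of $C$ across a smooth piece of contour is $2\pi i$ times the total density carried by that piece. We eliminate the coefficients in three steps.

First, let $\gamma_j$ be an arc or a loop. Outside the disc, its arc carries the total density $q_j\kappa_jE$, and $C=0$ on both sides. So $q_j=0$ whenever $\kappa_j\ne0$. Only sector boundaries and loops with $\kappa_j=0$ remain. Each such loop reduces to a circle, and all remaining densities are bounded.

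Second, let $\gamma_j$ be the boundary of a sector at $\omega$. On its circular side, $C$ vanishes from outside, so its boundary value from inside is $2\pi iq_jE$. Hence $C=2\pi iq_jE$ in the whole sector. Let $\zeta\to\omega$ along the bisector. The distance from $\zeta$ to the remaining contours is at least a constant times $|\zeta-\omega|$, so $C(\zeta)=O(1/|\zeta-\omega|)$. But $|E(\zeta)|$ grows faster than any power of $1/|\zeta-\omega|$. Thus $q_j=0$.

Third, for each remaining loop, $a_\omega$ is a negative integer and $E$ has a pole at $\omega$. By the residue theorem, $C$ agrees on $\Sb\setminus K$ with a meromorphic function on $\Sb$ whose principal part at $\omega$ is that of $-2\pi iq_jE$. This meromorphic function vanishes identically, so $q_j=0$.
\end{proof}

\section{Proofs of the remaining results}\label{sec:proofs}

\subsection{Arbitrary selection: Proof of Theorem~\ref{thm:green} and Corollary~\ref{cor:KW}}
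We recall the Markov--Krein correspondence \cite{KN,Kerov}. The identity
\begin{equation}\label{eq:MK}
G(z)\coloneqq\int_{[0,1]}\frac{m(\dd u)}{z-u}=\frac1z\exp\int_0^1\frac{\xi(u)}{z-u}\,\dd u,\qquad z\in\Cb\setminus[0,1],
\end{equation}
is a bijection between probability measures $m$ on $[0,1]$ and measurable functions $\xi:[0,1]\to[0,1]$, the latter taken up to null sets. Moreover, $\pi\xi(y)=-\arg G(y+i0)$ for almost every $y$.

\begin{lemma}\label{lem:m}
The measure $m$ and the function $\xi$ of Section~\ref{sec:main} are related by \eqref{eq:MK}. We have $m_0=m_1=0$ under \eqref{eq:nomut}, and $m_0,m_1>0$ under \eqref{eq:bimut}. In all cases $|G(z)|\to\infty$ as $z\uparrow0$ and as $z\downarrow1$.
\end{lemma}

\begin{proof}
Let $G$ be the right-hand side of \eqref{eq:MK}. Since $\xi$ is locally Lipschitz on $(0,1)$, the Plemelj formulas \cite{Musk} show that $G$ extends continuously to $(0,1)$ from above, with
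\begin{equation}\label{eq:Gplus}
G(y+i0)=\frac{\pi\varphi(y)}{\sin\pi\xi(y)}\,e^{-i\pi\xi(y)}\ne0.
\end{equation}
By Stieltjes inversion, the probability measure associated with $\xi$ has density $\varphi$ on $(0,1)$. We can also write
\begin{equation}\label{eq:G2}
G(z)=\frac1{z-1}\exp\int_0^1\frac{1-\xi(u)}{u-z}\,\dd u.
\end{equation}
The atoms at $0$ and $1$ are $\lim_{z\uparrow0}zG(z)$ and $\lim_{z\downarrow1}(z-1)G(z)$. By monotone convergence in \eqref{eq:MK} and \eqref{eq:G2}, they are given by \eqref{eq:atoms}.

For the other claims, note that
\[
\pi\cot\pi\xi(y)=\sigma(y)+\frac{\theta_a}y-\frac{\theta_A}{1-y}+\log\frac y{1-y}.
\]
Let $y\downarrow0$. If $\theta_a=0$, then $\xi(y)\to1$ and $m_0=0$. If $\theta_a>0$, then $\xi(y)=O(y)$ and $m_0>0$. In both cases $1-\xi(y)\ge c/\log(1/y)$ for some $c>0$ and all small $y$. So $\int_0^1(1-\xi(u))u^{-1}\dd u=\infty$, and \eqref{eq:G2} gives $|G(z)|\to\infty$ as $z\uparrow0$. The endpoint $1$ is symmetric.
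\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Put $G_x(z)\coloneqq\int_{J_x}m(\dd u)/(z-u)$ and $\Phi(w)\coloneqq\E_x[H(X_\tau,w)]$. In Steps 1 and 2, $\sigma$ is a polynomial of degree $n\ge1$ with leading coefficient $\sigma_n$, and $x\in(0,1)$.

\emph{Step 1: the scale measure.} Let $\eta\coloneqq\Leb+\theta_a\delta_0+\theta_A\delta_1$. Since $1/z=1-e^w$ and $1/(z-1)=e^{-w}-1$, in the coordinate $z$ we have
\[
F=\sigma(z)+\int_{[0,1]}\frac{\eta(\dd u)}{z-u}.
\]
By Lemma~\ref{lem:zeros}, this function has $n+1$ zeros $z_0,\dots,z_n$ in $\Cb\setminus[0,1]$. They are symmetric under conjugation. Thus $\Pi(z)\coloneqq\sigma_n\prod_{j=0}^n(z-z_j)$ is a real polynomial without zeros in $[0,1]$. Put $\tilde m(\dd u)\coloneqq\eta(\dd u)/\Pi(u)$. For every Borel set $J\subset[0,1]$,
\begin{equation}\label{eq:poly}
\Pi(z)\int_J\frac{\tilde m(\dd u)}{z-u}-\int_J\frac{\eta(\dd u)}{z-u}=\int_J\frac{\Pi(z)-\Pi(u)}{z-u}\,\tilde m(\dd u)\in\Pc_n.
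\end{equation}
Let $\tilde G(z)\coloneqq\int\tilde m(\dd u)/(z-u)$. Taking $J=[0,1]$ shows that $\Pi\tilde G-F\in\Pc_n$. This polynomial vanishes at $z_0,\dots,z_n$, with multiplicities, so $F=\Pi\tilde G$.

The total mass of $\tilde m$ is therefore $\lim_{z\to\infty}zF/\Pi=1$. Since $\Pi$ has constant sign on $[0,1]$, it is positive there, and $\tilde m$ is a probability measure. For $y\in(0,1)$,
\[
\tilde G(y+i0)=\frac1{\Pi(y)}\Big(\frac{B(y)}{y(1-y)}-i\pi\Big),
\]
which has argument $-\pi\xi(y)$. By the Markov--Krein correspondence, $\tilde m=m$. Hence $F=\Pi G$.

\emph{Step 2: the transform.} By \eqref{eq:poly} with $J=J_x$, the function $FG_x/G=\Pi G_x$ differs by an element of $\Pc_n$ from
\[
\int_{J_x}\frac{\eta(\dd u)}{z-u}=\theta_a(1-e^w)-\log(1-x+xe^w).
\]
The $w$-derivative of this expression is $-\theta_ae^w-H(x,w)$. On the other hand, \eqref{eq:ode} with $\lambda=1$ reads
\[
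\partial_w(F\Phi)=\sum_{k=1}^nc_k\,\partial_wz^k-H(x,w)-\theta_ae^w.
\]
Therefore $F\cdot(\Phi-G_x/G)$ is a polynomial in $z$ of degree at most $n$. The function $G$ has no zeros in $\Cb\setminus[0,1]$, so the second factor is holomorphic there. The polynomial thus has $n+1$ zeros, and $\Phi=G_x/G$.

\emph{Step 3: approximation.} Let $\sigma$ be Lipschitz and $x\in(0,1)$. Approximate $\sigma$ uniformly by non-constant polynomials. The corresponding functions $\xi$ converge pointwise. By \eqref{eq:MK} and dominated convergence, the Stieltjes transforms converge, so the scale measures converge weakly to $m$. Since $m(\{x\})=0$, the functions $G_x$ converge as well. The functions $\Phi$ converge by Lemma~\ref{lem:stab} and dominated convergence in time. Hence $\Phi=G_x/G$.

Letting $x\downarrow0$ or $x\uparrow1$, and using Lemma~\ref{lem:stab} again, extends this identity to $x\in\{0,1\}$. Letting $z\to\infty$ gives $\E_x[X_\tau]=m(J_x)$. This proves \eqref{eq:green}.

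\emph{Step 4: the density.} By \eqref{eq:Gplus}, \eqref{eq:speed} and the definition of $\xi$,
\[
\Im\frac1{G(y+i0)}=\frac{\sin^2\pi\xi(y)}{\pi\varphi(y)}=\pi y^2(1-y)^2\psi(y).
\]
On $(x,1)$, the function $G_x$ is real and analytic. On $(0,x)$, the same holds for $G-G_x$, and $\Phi=1-(G-G_x)/G$. So \eqref{eq:inv} gives the density \eqref{eq:kernel} on $(0,1)\setminus\{x\}$.

It remains to exclude atoms. Let $x\in(0,1)$. As $z\to x$ vertically from above, $(z-x)G_x(z)\to m(\{x\})=0$, while $G(z)$ has a non-zero limit. By \eqref{eq:stieltjes} there is no atom at $x$. The function $G-G_x$ is bounded near $0$ and $G_x$ is bounded near $1$. Lemma~\ref{lem:m} therefore gives $\Phi(+\infty)=1$ and $\Phi(-\infty)=0$, so there is no atom at $0$ or $1$.

Under \eqref{eq:bimut}, we have $\Phi=m_0/(zG)$ for $x=0$, and $1-\Phi=m_1/((z-1)G)$ for $x=1$. Since $m_0,m_1>0$, the same two limits hold.
\end{proof}

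\begin{proof}[Proof of Corollary~\ref{cor:KW}]
The process $X^*$ evolves as $X$ between the points of a Poisson process of rate one. At each such point it jumps from its current state $y$ to $1$ with probability $y$, and to $0$ otherwise. We call these jumps total replacements.

(1) Without mutation, $X^*$ stays at $0$ or $1$ after the first total replacement. Its fixation probability is thus $\E_x[X_\tau]=m(J_x)=\int_0^x\varphi$.

(2) The process $X^*$ is Feller on a compact space, so it has a stationary distribution. Let $\Lc^*$ be any such distribution, with mean $\rho$. Start $X^*$ in $\Lc^*$ and condition on the time of the last total replacement before $t$. The state just after it is Bernoulli with parameter $\rho$. Letting $t\to\infty$ gives
\[
\Lc^*=(1-\rho)\,\P_0(X_\tau\in\cdot)+\rho\,\P_1(X_\tau\in\cdot).
\]
Taking means, $\rho=(1-\rho)m_0+\rho(1-m_1)$, so $\rho=m_0/(m_0+m_1)$. By \eqref{eq:kernel}, $k(0,y)=m_0(1-y)\psi(y)$ and $k(1,y)=m_1y\,\psi(y)$. The claim follows.
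\end{proof}

\subsection{The case without mutation: Proof of Theorem~\ref{thm:fix} and Corollary~\ref{cor:dom}}
Assume \eqref{eq:nomut}. We first check that $X_\infty$ exists. Let $c\coloneqq1+\max\sigma$ and $Y_t\coloneqq H(X_t,c)$. By \eqref{eq:A0H}, the drift of $Y$ is $(\sigma(X_t)-c)Y_t(1-Y_t)\le-Y_t(1-Y_t)$. So $Y$ is a bounded supermartingale with $\E_x\int_0^\infty Y_t(1-Y_t)\,\dd t\le1$. Hence $Y_t$, and with it $X_t$, converges almost surely to a limit in $\{0,1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Let $U$ be the space of $q\in\Cb^{n+1}$ such that $\sum_jq_j\kappa_j=0$ and $T_q[\chi_k]=0$ for all $k\in[n-1]$. Write $\sigma(z)=\sum_{k=0}^n\sigma_kz^k$. Since $\lambda=0$ and there is no mutation,
\[
\Dc1=F'+1=\sum_{k=1}^n\sigma_k\chi_k.
\]
Let $q\in U$. Lemma~\ref{lem:contour}(1) gives $T_q[\Dc1]=0$. As $\sigma_n\ne0$, also $T_q[\chi_n]=0$. By Lemma~\ref{lem:contour}(2), $\Ac f_q=0$, so $f_q(X_t)$ is a bounded martingale. Letting $t\to\infty$, and recalling that $f_q(0)=0$ and $f_q(1)=T_q[1]$, we get
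\begin{equation}\label{eq:fq}
T_q[H(x,\cdot)]=T_q[1]\,h(x),\qquad q\in U,\ x\in[0,1].
\end{equation}

Suppose the denominator in \eqref{eq:fix} were zero. Then some $q\ne0$ would annihilate all its columns, so $q\in U$ and $T_q[1]=0$. By \eqref{eq:fq}, $f_q\equiv0$, which contradicts Lemma~\ref{lem:contour}(3).

Now let $q$ be the vector of cofactors of the first column. Then $q\in U$, and the numerator and denominator in \eqref{eq:fix} are $T_q[H(x,\cdot)]$ and $T_q[1]$. So \eqref{eq:fix} follows from \eqref{eq:fq}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dom}]
If $n=1$ and both zeros are of type (a), then $\kappa=(1,1)^T$ and \eqref{eq:fix} becomes
\[
h(x)=\int E(v)H(x,v)\,\dd v\bigg/\int E(v)\,\dd v,
\]
where both integrals run along the two arcs from one zero to the other. The integrands are holomorphic at $0$, so the path may be deformed to pass through $0$. Constant factors in $E$ cancel, so we may normalize $E(0)=1$.

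(1) For real $v\ne0$ we have $F'(v)=-1-\beta/(4\sinh^2(v/2))<-1$. On each of $(-\infty,0)$ and $(0,\infty)$, $F$ decreases from $+\infty$ to $-\infty$. This gives the zeros $w_\pm$, and by Lemma~\ref{lem:zeros} there are no others. Both are of type (a), since $1/F'(w_\pm)\in(-1,0)$. Integrating along $[w_-,w_+]$ gives \eqref{eq:dom}.

(2) Here $F(w)=-\frac s2\coth\frac w2-w$, so $F(iy)=if(y)$ and $F'(iy)=f'(y)\le-1-s/4$. The zeros are $\pm iy_*$, both of type (a). Moreover $E(iy)=\varrho(|y|)$. Integrating along $[-iy_*,iy_*]$ gives the formula for $h$.

Since $\partial_xH(0,iy)=e^{iy}$, we have $h'(0)=\int_0^{y_*}\varrho(y)\cos y\,\dd y\big/\int_0^{y_*}\varrho(y)\,\dd y$. Using $\varrho'=\varrho/f$ and $(1-\cos y)\cot\frac y2=\sin y$, we find
\[
\frac{\dd}{\dd y}\big(\varrho(y)f(y)(1-\cos y)\big)=\varrho(y)\Big(\frac s2\cos y-y\sin y\Big).
\]
The function being differentiated vanishes at $0$ and at $y_*$. Therefore
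\[
h'(0)=\frac2s\,\frac{\int_0^{y_*}\varrho(y)\,y\sin y\,\dd y}{\int_0^{y_*}\varrho(y)\,\dd y}.
\]
On $(0,y_*)$ we have $f(y)\ge(1+s/4)(y_*-y)$, and hence $1\le\varrho(y)\le(1-y/y_*)^{-4/(s+4)}$. So $\int_0^{y_*}(\varrho-1)\le4\pi/s$. As $s\to\infty$ we have $y_*\to\pi$, and the ratio of integrals tends to $\pi^{-1}\int_0^\pi y\sin y\,\dd y=1$.
\end{proof}

\subsection{The case with mutation: Proof of Theorems~\ref{thm:stat} and~\ref{thm:res}}
Under \eqref{eq:bimut}, formula \eqref{eq:kernel} gives Doeblin's condition
\[
k(x,y)\ge\min(m_0,m_1)\,y(1-y)\psi(y),\qquad x\in[0,1],\ y\in(0,1)\setminus\{x\}.
\]
So the kernel $k$ has a unique invariant distribution, and its bounded harmonic functions are constant. The Feller process $X$ has a stationary distribution, and every such distribution is invariant for $k$. Hence $\Lc$ exists, is unique and is absolutely continuous.

\begin{proof}[Proof of Theorems~\ref{thm:stat} and~\ref{thm:res}]
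We treat both cases together: either $\lambda\in(0,\infty)\setminus\{1\}$, or $\lambda=0$ and \eqref{eq:bimut} holds. Let $\Phi$ be the left-hand side of \eqref{eq:res} or of \eqref{eq:stat}, respectively. It is holomorphic in $\Sb$ and satisfies \eqref{eq:ode}. Applying $I$ and Lemma~\ref{lem:contour}(1) gives
\[
F(w)\Phi(w)\,\kappa+\sum_{k=1}^nc_k\,I[\chi_k]=I[\lambda H(x,\cdot)+\theta_a\exp].
\]
These are $n+1$ linear equations for $F(w)\Phi(w),c_1,\dots,c_n$. Cramer's rule gives \eqref{eq:res} and \eqref{eq:stat}, provided that $\det(\kappa,I[\chi_1],\dots,I[\chi_n])\ne0$.

Let $q\in\Cb^{n+1}$ annihilate all columns of this determinant. By Lemma~\ref{lem:contour}(2), $(\Ac-\lambda)f_q$ equals a constant $c$. If $\lambda>0$, Dynkin's formula gives
\[
f_q(x)=\E_x\int_0^\infty e^{-\lambda t}(\lambda-\Ac)f_q(X_t)\,\dd t=-c/\lambda.
\]
If $\lambda=0$, it gives $\E_x[f_q(X_t)]=f_q(x)+ct$. Boundedness forces $c=0$, so $f_q$ is harmonic for $k$ and therefore constant. In both cases $f_q\equiv f_q(0)=0$, and $q=0$ by Lemma~\ref{lem:contour}(3). So the determinant is not zero.

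Finally, let $\lambda=0$. Near the line $\Im w=\pi$, the linear differential equation \eqref{eq:ode} has holomorphic coefficients and a holomorphic right-hand side. Its leading coefficient $F$ does not vanish on that line, by Lemma~\ref{lem:zeros}. Hence $\Phi$ continues analytically across the line. Since $\Lc$ is absolutely continuous, it has the density \eqref{eq:inv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} J. Berestycki, N. Berestycki and J. Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013), 527--618.

\bibitem{CHS} F. Cordero, S. Hummel and E. Schertzer. General selection models: Bernstein duality and minimal ancestral structures. \emph{Ann. Appl. Probab.} 32 (2022). arXiv:1903.06731.

\bibitem{CHV1} F. Cordero, S. Hummel and G. V\'echambre. $\Lambda$-Wright--Fisher processes with general selection and opposing environmental effects: fixation and coexistence. arXiv:2112.10560.

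\bibitem{CHV2} F. Cordero, S. Hummel and G. V\'echambre. Bernstein duality revisited: frequency-dependent selection, coordinated mutation and opposing environments. arXiv preprint, July 2024.

\bibitem{CM} F. Cordero and M. M\"ohle. On the stationary distribution of the block counting process for population models with mutation and selection. \emph{J. Math. Anal. Appl.} 474 (2019). arXiv:1805.04371.

\bibitem{Emery} M. \'Emery. On the Az\'ema martingales. \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372, Springer, 1989.

\bibitem{Foucart} C. Foucart. The impact of selection in the $\Lambda$-Wright--Fisher model. \emph{Electron. Commun. Probab.} 18 (2013). arXiv:1305.7106.

\bibitem{GGM} L. Gassot, P. G\'erard and P. D. Miller. An explicit formula for the solution of the Benjamin--Ono equation and its applications. arXiv:2610.00770.

\bibitem{GS} A. Gonz\'alez Casanova and D. Span\`o. Duality and fixation in $\Xi$-Wright--Fisher processes with frequency-dependent selection. \emph{Ann. Appl. Probab.} 28 (2018), 250--284.

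\bibitem{Griffiths} R. C. Griffiths. The $\Lambda$-Fleming--Viot process and a connection with Wright--Fisher diffusion. \emph{Adv. Appl. Probab.} 46 (2014). arXiv:1207.1007.

\bibitem{GM} R. C. Griffiths and S. Mano. The star-shaped $\Lambda$-coalescent and Fleming--Viot process. arXiv:1506.07298.

\bibitem{Hallatschek} O. Hallatschek. Selection-like biases emerge in population models with recurrent jackpot events. \emph{Genetics} 210 (2018), 1053--1073.

\bibitem{Hummel} S. Hummel. Multi-type $\Lambda$-Wright--Fisher processes with polynomial drift: Bernstein duality, long-term behaviour, and simulation of moments. arXiv:2610.14831.

\bibitem{Kerov} S. Kerov. Interlacing measures. In \emph{Kirillov's Seminar on Representation Theory}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 35--83.

\bibitem{Kimura} M. Kimura. On the probability of fixation of mutant genes in a population. \emph{Genetics} 47 (1962), 713--719.

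\bibitem{KN} M. G. Krein and A. A. Nudelman. \emph{The Markov Moment Problem and Extremal Problems}. Amer. Math. Soc., 1977.

\bibitem{LiPu} Z. Li and F. Pu. Strong solutions of jump-type stochastic equations. \emph{Electron. Commun. Probab.} 17 (2012).

\bibitem{MW} P. D. Miller and A. N. Wetzel. Direct scattering for the Benjamin--Ono equation with rational initial data. arXiv:1504.07610.

\bibitem{Musk} N. I. Muskhelishvili. \emph{Singular Integral Equations}. Noordhoff, 1953.

\bibitem{NH} R. A. Neher and O. Hallatschek. Genealogies of rapidly adapting populations. \emph{Proc. Natl. Acad. Sci. USA} 110 (2013), 437--442.

\bibitem{Schweinsberg} J. Schweinsberg. Rigorous results for a population model with selection II: genealogy of the population. \emph{Electron. J. Probab.} 22 (2017). arXiv:1507.00394.

\bibitem{Wright} S. Wright. The distribution of gene frequencies in populations. \emph{Proc. Natl. Acad. Sci. USA} 23 (1937), 307--320.

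\end{thebibliography}

\end{document}
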